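\documentclass[a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,titlesec}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\titleformat{\section}[hang]{\normalfont\Large\bfseries}{\thesection\ --}{.4em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{}{0cm}{}[.]
\newtheoremstyle{ital}{}{}{\itshape}{}{\bfseries}{}{.5em}
 {(\thmnumber{#2}) \thmname{#1}\thmnote{ \normalfont(#3)}.}
\newtheoremstyle{para}{}{}{}{}{\bfseries}{}{.5em}{(\thmnumber{#2})\thmnote{ #3.}}
\theoremstyle{ital}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{para}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}

\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\HH}{\mathrm{H}}
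\newcommand{\NN}{\mathbf{N}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\dual}{^\vee}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\cork}{cork}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{\bfseries Plane models and extensions of canonical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C\subset\PP^{g-1}$ be a canonical curve of genus $g\geq 11$ and Clifford
index greater than $2$. We give a short proof of the extension theorem of
Ciliberto--Dedieu--Sernesi, in the following form: $C$ is a linear section of an
arithmetically Gorenstein normal variety of dimension $r+2$, not a cone, if and
only if its Wahl map has corank at least $r+1$. We use neither Wahl's extension
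theorem nor the vanishing theorem of Arbarello--Bruno--Sernesi. The only input
beyond textbook material is the existence, due to Voisin, of a plane model of $C$
of degree $g$ with double points. The universal extension and the corresponding
theorem for $K3$ surfaces follow.
\end{abstract}

Every projective variety is a linear section of a cone, and the
\emph{extendability problem} asks whether it is a linear section of anything
else; see \cite{Lo} for a survey. For a canonical curve $C\subset\PP^{g-1}$ the
answer depends on the \emph{Wahl map}
\[
\textstyle
\Phi_C:\ \bigwedge^2\HH^0(\omega_C)\longrightarrow\HH^0(\omega_C^{\otimes3}),
\qquad v\wedge v'\longmapsto v\,dv'-v'\,dv.
\]
This map is not surjective when $C$ lies on a $K3$ surface \cite{W87,BM}, and
under suitable hypotheses its corank bounds the number of times $C$ can be
extended \cite{Za,Lv}. The first existence statement was the following.

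\begin{theorem}[Wahl \cite{W97}, Arbarello--Bruno--Sernesi \cite{ABS}]
\label{t:wabs}
If $g\geq11$, $\Cliff(C)>2$ and $\Phi_C$ is not surjective, then $C$ is a
hyperplane section of a surface which is not a cone.
\end{theorem}

Ciliberto, Dedieu and Sernesi \cite{CDS} generalized this to extensions of any
dimension (Theorem~\ref{t:main} below). Their proof glues into a family the
surfaces given by Wahl's construction. That construction rests on the
deformation theory of the cone over $C$, on the theorem of Voisin and Schreyer on
the syzygies of $C$ \cite{Vo,Sc}, on Wahl's duality between obstruction spaces
and the groups $\HH^1(\II_C^2(k))$, and on the vanishing of these groups for
$k\geq3$, which takes up the first part of \cite{ABS}. For the converse,
\cite{CDS} combines Lvovski's theorem with a bound on the corank, obtained from
Epema's classification of surfaces with canonical sections and semistable
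reduction. Recently Arbarello, Bruno and Lelli-Chiesa \cite{ABL} found a short
proof of Wahl's part of Theorem~\ref{t:wabs} by means of multiple curves. It
produces surfaces, and has the vanishing of $\HH^1(\II_C^2(k))$ as a hypothesis.

The object of this article is to replace this whole chain of arguments by two
elementary steps. Let $Q$ be the space of quadrics containing $C$, and $R$ the
vector bundle on $C$ whose fibre at $p$ consists of those that are singular at
$p$. In the first step we prove that every linear form on $R$ comes from a unique
linear form on $Q$ (Theorem~\ref{t:key}). In the second we lift the quadrics of
$Q$ to a larger projective space, in all the new variables at once. The
obstruction of order $2$ is a linear form on $R$, so exactly one choice of the
quadratic terms cancels it. The higher obstructions vanish for reasons of degree.

Several ideas are borrowed. The filtration of the conormal bundle used in the
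first step is the one found in \cite{ABS}, where it comes from a cubic scroll and
a rational surface containing $C$; our Lemma~\ref{l:F} corresponds to
\cite[Lemma~8 and Prop.~13]{ABS}. What is different here is that the filtration
is built on $C$ by one formula, and that two numerical counts then determine all
its pieces and their sections. No resolution of singularities is needed, and no
cohomology on the scroll or on the surface. The same counts give uniqueness of
the lifting, and the syzygy theorem is never used. Lifting equations order by
order is the method of \cite{W97,St}, and working along $C$ rather than at the
vertex of the cone is also the point of view of \cite{ABL}. That the last term of
the equations depends quadratically on the first order term was observed in
\cite[\S\,4]{CDS}, and a general criterion for universal extensions is given in
\cite{W02}.

The results are stated in \S\,\ref{S:results}. After a standard computation in
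\S\,\ref{S:wahl}, the two steps are carried out in \S\,\ref{S:plane} and
\S\,\ref{S:lift}. The case of $K3$ surfaces is deduced in \S\,\ref{S:K3}.

\section{Notation and conventions}
\label{S:notation}

The ground field is $\C$, varieties are reduced and irreducible, and $\PP(-)$
denotes the space of lines. Throughout, $C$ is a smooth projective curve of genus
$g\geq11$ with $\Cliff(C)>2$. We put $K=\omega_C$ and $V=\HH^0(K)$, and identify
$C$ with its canonical model in $\PP^{g-1}=\PP(V\dual)$. By the theorems of
Noether and Petri \cite[Ch.~III, \S\S\,2--3]{ACGH}, $C$ is projectively normal and
its ideal is generated by quadrics. Its homogeneous coordinate ring $\C[C]$ is
therefore Gorenstein, with canonical module $\C[C](1)$. We write:
\begin{itemize}
\item $Q\subset\Sym^2V$ for the space of quadrics containing $C$, of dimension
$\binom{g-2}2$;
\item $N$ for the normal bundle of $C$, and $E=N\dual(2)\subset V\otimes K$; after
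trivializing $K$ at $p\in C$, the fibre $E_p$ is $\HH^0(K(-2p))\subset V$;
\item $R$ for the kernel of the surjection $d:Q\otimes\OO_C\to E$ that sends a
quadric to its differential;
\item $\NN$ for $\HH^0(N(-1))=\Hom(E,K)$, that is, the space of linear maps
$Q\to V$ such that the induced map $Q\otimes\OO_C\to K$ vanishes on $R$.
\end{itemize}
For $w\in V\dual$ the derivative $\partial_w:Q\to V$ belongs to $\NN$. It is
non-zero if $w\neq0$, because $C$ is not a cone. In this way $V\dual$ is a
subspace of $\NN$.

Let $r\geq0$, and let $B$ be a vector space with coordinates
$t=(t_0,\dots,t_r)$. We regard $\PP^{g-1}$ as the subspace $t=0$ of
$\PP^{g+r}=\PP(V\dual\oplus B)$, which has coordinates $(x,t)$. An
\emph{extension} of $C$ is a variety $Y\subset\PP^{g+r}$ of dimension $r+2$,
possibly a cone, such that $Y\cap\PP^{g-1}=C$ as schemes.

\section{Main results}
\label{S:results}

\subsection{Canonical curves}
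The statement to be proved is the following.

\begin{theorem}[Ciliberto--Dedieu--Sernesi {\cite[Thm.~2.1]{CDS}}]
\label{t:main}
Let $C\subset\PP^{g-1}$ be a canonical curve with $g\geq11$ and $\Cliff(C)>2$.
For every integer $r\geq0$ the following are equivalent:
\begin{itemize}
\item[\upshape(i)] $\cork(\Phi_C)\geq r+1$;
\item[\upshape(ii)] $C$ is the section by $\PP^{g-1}$ of a normal, arithmetically
Gorenstein variety $Y\subset\PP^{g+r}$ of dimension $r+2$, which is not a cone and
has $\omega_Y\cong\OO_Y(-r)$.
\end{itemize}
\end{theorem}

In \cite{CDS} the implication (ii)$\Rightarrow$(i) is stated for $g\geq22$ and $C$
lying on a smooth $K3$ surface. We shall not need these assumptions; that they can
be dropped also follows from Zak's form of the bound on extensions, see
\cite[Thm.~1.3]{Lo}. We obtain both implications from a description of all the
extensions of $C$.

\begin{theorem}
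\label{t:class}
There is a homogeneous quadratic map $\bh:\NN\to Q\dual$ with the following
properties. For a linear map $\varphi:B\to\NN$, $t\mapsto\varphi_t$, let
$Y_\varphi\subset\PP^{g+r}$ be the scheme with equations
\begin{equation}
\label{eq:Y}
q(x)+\varphi_t(q)(x)+\bh(\varphi_t)(q)=0,\qquad q\in Q.
\end{equation}
\begin{itemize}
\item[\upshape(a)] $Y_\varphi$ is an extension of $C$. It is normal and
arithmetically Gorenstein, with canonical sheaf $\OO(-r)$.
\item[\upshape(b)] Every extension of $C$ in $\PP^{g+r}$ is of the form
$Y_\varphi$.
\item[\upshape(c)] $Y_\varphi$ is a cone if and only if the induced map
$\bar\varphi:B\to\NN/V\dual$ is not injective.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:class}, (ii) holds if and only if there is an injective linear
map $\C^{r+1}\to\NN/V\dual$. The latter space has dimension $\cork(\Phi_C)$ by
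Lemma~\ref{l:wahl}.
\end{proof}

We also recover the universal extension of \cite[(2.2) and Cor.~5.5]{CDS}.

\begin{corollary}
\label{c:univ}
Assume $\cork(\Phi_C)>0$. Let $\iota:B_0\hookrightarrow\NN$ be a complement of
$V\dual$, and $X=Y_\iota$. Every extension of $C$ other than a cone is carried,
by a projectivity fixing $\PP^{g-1}$ pointwise, onto the section of $X$ by a
unique linear space containing $\PP^{g-1}$. Conversely, every linear space
strictly containing $\PP^{g-1}$ cuts out such an extension on $X$.
\end{corollary}

Theorem~\ref{t:class} and its corollary are proved in \S\,\ref{S:lift}. They are
consequences of the next result, which is proved in \S\,\ref{S:plane}.

\begin{theorem}
\label{t:key}
The restriction map $Q\dual\to\HH^0(R\dual)$ is bijective, and
$\HH^0(R\dual(-k))=0$ for all $k\geq1$.
\end{theorem}

\subsection{$K3$ surfaces}
Let $S$ be a smooth $K3$ surface with an ample, globally generated line bundle of
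degree $2g-2$, whose linear system has a smooth member $C$ with $g\geq11$ and
$\Cliff(C)>2$. As $C$ is not hyperelliptic, this line bundle embeds $S$ in $\PP^g$
\cite{SD}.

\begin{theorem}[{\cite[Cor.~2.8 and Thm.~2.18]{CDS}}]
\label{t:K3}
One has $\cork(\Phi_C)=h^1(T_S(-1))+1$. Moreover $h^1(T_S(-1))\geq r$ if and only
if $S$ is the section by $\PP^g$ of a variety $Y$ as in
Theorem~\ref{t:main}\,{\upshape(ii)}.
\end{theorem}

\section{The Wahl map and the twisted normal bundle}
\label{S:wahl}

The following is well known, and goes back to Wahl \cite{W87}.

\begin{lemma}
\label{l:wahl}
The bundle $E$ has rank $g-2$ and degree $(g-5)(2g-2)$, and
$\dim\NN=g+\cork(\Phi_C)$.
\end{lemma}

\begin{proof}
Put $\Omega=\Omega^1_{\PP^{g-1}}(2)|_C$. The rank and the degree are read off the
Euler and conormal sequences
\[
0\to\Omega\to V\otimes K\to K^2\to0,\qquad 0\to E\to\Omega\to K^3\to0 .
\]
By Noether's theorem, the first gives $\HH^0(\Omega)=\bigwedge^2V\oplus Q$ and
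$h^1(\Omega)=g$. The map $\HH^0(\Omega)\to\HH^0(K^3)$ is
$\sum v_i\otimes v_i'\mapsto\sum v_i'\,dv_i$. It vanishes on $Q$, and on
$\bigwedge^2V$ it is a non-zero multiple of $\Phi_C$. Since $\HH^1(K^3)=0$ we get
$h^1(E)=g+\cork(\Phi_C)$, and $\HH^1(E)$ is Serre dual to $\NN$.
\end{proof}

\section{Plane models and the conormal bundle}
\label{S:plane}

In this Section we prove Theorem~\ref{t:key}. We need one fact on special linear
series, which is also the starting point of \cite{ABS}.

\begin{theorem}[Voisin {\cite[Prop.~II.0]{Vo}}, see {\cite[Thm.~7]{ABS}}]
\label{t:voisin}
On a curve $C$ with $g\geq11$ and $\Cliff(C)>2$ there is a line bundle $L$ of
degree $g-2$ with $h^0(L)=2$, such that $L$ and $A=K\otimes L^{-1}$ are
base-point-free, and $|A|$ defines a birational morphism $\pi$ of $C$ onto a plane
curve $\Gamma$ of degree $g$ whose singularities are double points.
\end{theorem}

\begin{para}
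\label{p:G}
Fix such an $L$, and put $W=\HH^0(L)$ and $U=\HH^0(A)$. For $p\in C$, let
$W_p\subset W$ and $U_p\subset U$ be the subspaces of sections vanishing at $p$.
They are the fibres of $L^{-1}=\ker(W\otimes\OO_C\to L)$ and of
$M=\ker(U\otimes\OO_C\to A)$ respectively. The rank $2$ bundle
$G=M\otimes A\cong M\dual$ has determinant $A$, and sits in the Koszul sequence
\begin{equation}
\label{eq:koszul}
\textstyle 0\to A^{-1}\to\bigwedge^2U\otimes\OO_C\to G\to0 .
\end{equation}
A non-zero $u\wedge u'$ gives the section $u\otimes u'-u'\otimes u$ of $G$, which
vanishes exactly on the common divisor of $u$ and $u'$. The degree of this divisor
is the multiplicity of $\Gamma$ at the point $u=u'=0$, so it is at most $2$.
Choosing for this point a smooth point $\pi(p)$ of $\Gamma$ we obtain, in the
manner of \cite{GL}, an exact sequence $0\to\OO_C(p)\to G\to A(-p)\to0$. Hence
$h^0(G)\leq3$, and therefore
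\begin{equation}
\label{eq:G}
\textstyle\HH^0(G)=\bigwedge^2U,\qquad
\HH^0(G(-D))=0\ \text{ for every effective $D$ of degree $>2$.}
\end{equation}
It follows that
\begin{equation}
\label{eq:mult}
U\otimes\HH^0(K\otimes A^j)\to\HH^0(K\otimes A^{j+1})
\ \text{ is surjective for all $j\geq0$.}
\end{equation}
Indeed its cokernel is Serre dual to that of
$U\dual\otimes\HH^0(A^{-j})\to\HH^0(M\dual\otimes A^{-j})$, which is zero by
\eqref{eq:G}.
\end{para}

\begin{para}
\label{p:full}
Let $Q'$ be a vector space and $Q'\otimes\OO_C\to E'$ a surjection onto a vector
bundle, with kernel $R'$. We call the pair $(Q',E')$ \emph{full} if
$(Q')\dual\to\HH^0((R')\dual)$ is bijective. By Serre duality, this means that
$\HH^0((E')\dual)=0$ and that $Q'\otimes V\to\HH^0(E'\otimes K)$ is surjective.
A short exact sequence of pairs induces a short exact sequence of kernels, so by
the five lemma \emph{an extension of full pairs is full}. The pairs
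\begin{equation}
\label{eq:pairs}
(\HH^0(G),G),\qquad (W,L),\qquad (\Sym^{g-6}U,A^{g-6})
\end{equation}
are full. For the first two this is clear, as the kernels are $A^{-1}$ and
$L^{-1}$; for the third it follows from \eqref{eq:mult}. We shall show that
$(Q,E)$ is an iterated extension of these pairs.
\end{para}

\begin{para}
\label{p:sigma}
Multiplication $W\otimes U\to V$ embeds $G=L^{-1}\otimes M\otimes K$ as a
subbundle of $E$, with fibres $W_p\cdot U_p\subset\HH^0(K(-2p))$. Next, consider
the space of relations
\[
\Sigma=\ker\bigl(U\otimes V\to\HH^0(K\otimes A)\bigr)=\HH^0(G\otimes L).
\]
It has dimension $3g-(2g-1)=g+1$ by \eqref{eq:mult}. Let $\Sigma_0\subset\Sigma$
be the image of $W\otimes\HH^0(G)$. It is spanned by the relations
$u\otimes su'-u'\otimes su$ with $s\in W$ and $u,u'\in U$. It has dimension $6$ by
the base-point-free pencil trick, since $\HH^0(G\otimes L^{-1})=0$ by
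\eqref{eq:G}. To $s\in W$ and $\eta=\sum u_i\otimes v_i\in\Sigma$ we attach the
quadric
\[
\textstyle q(s,\eta)=\sum(su_i)\cdot v_i\ \in Q\subset\Sym^2V .
\]
\end{para}

\begin{lemma}
\label{l:F}
The differentials of the quadrics $q(s,\eta)$ generate a subbundle $F\subset E$,
and there is an exact sequence $0\to G\to F\to L^{\oplus(g-5)}\to0$.
\end{lemma}

\begin{proof}
Trivialize $L$ and $A$ at a point $p\in C$. The differential of $q(s,\eta)$ at $p$
is
\begin{equation}
\label{eq:diff}
\textstyle s(p)\sum u_i(p)\,v_i+s\sum v_i(p)\,u_i\ \in V,
\qquad\text{where }\ \sum v_i(p)\,u_i\in U_p .
\end{equation}
If $s\in W_p$, this lies in the fibre of $G$. So the map
$W\otimes\Sigma\otimes\OO_C\to E/G$ given by the differentials factors through
$L\otimes\Sigma$. If $\eta=u\otimes su'-u'\otimes su$ with $s\neq0$, then
$q(s,\eta)=0$; thus $L\otimes\eta$ is mapped to zero generically, hence
everywhere. We obtain a map
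\[
\beta:\ L\otimes(\Sigma/\Sigma_0)\cong L^{\oplus(g-5)}\longrightarrow E/G .
\]

Now fix any $p\in C$ and $s\notin W_p$, and let $\delta:\Sigma\to E_p$ be given by
\eqref{eq:diff}. We claim that $\dim\ker\delta\leq4$. Take a basis $u_0,u_1,u_2$
of $U$ with $u_1,u_2\in U_p$, and let
$\eta=\sum_{i=0}^2u_i\otimes v_i\in\ker\delta$. By \eqref{eq:diff}, $v_0$ lies in
the two-dimensional space $sU_p$. If $v_0=0$, then $u_1v_1+u_2v_2=0$, and
\eqref{eq:diff} gives $v_1(p)=v_2(p)=0$. By the pencil trick, the pairs
$(v_1,v_2)$ with these properties form a space isomorphic to $\HH^0(L(D-p))$,
where $D\geq p$ is the common divisor of $u_1$ and $u_2$. As $\deg D\leq2$, the
divisor $D-p$ is zero or a point. Since $A$ is base-point-free, Riemann--Roch
gives $h^0(L(D-p))=2$, and the claim follows.

Thus $\delta$ has rank at least $g-3$, and $\beta$ has rank at least $g-5$ at $p$.
So $\beta$ is injective on every fibre. The inverse image $F\subset E$ of its
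image is then a subbundle of rank $g-3$, whose fibre at $p$ is the image of
$\delta$.
\end{proof}

\begin{lemma}
\label{l:adj}
There is a linear map $\gamma:Q\to\Sym^{g-6}U$ which induces an isomorphism
$E/F\cong A^{g-6}$.
\end{lemma}

\begin{proof}
We use adjoint polynomials. We have
$\pi_*K\subset\omega_\Gamma\cong\OO_\Gamma(g-3)$, and
$\HH^0(\OO_\Gamma(k))=\Sym^kU$ for $k<g$. This gives injections
\[
\HH^0(K\otimes A^j)\to\Sym^{g-3+j}U,\quad v\mapsto\hat v\qquad(j=-1,0,1),
\]
which commute with multiplication by elements of $U$. The forms $\hat v$,
$v\in V$, define a rational map $a:\PP^2\dashrightarrow\PP^{g-1}$ which agrees
with $\pi^{-1}$ on the smooth locus of $\Gamma$. Its image is a surface, because
these forms include $\hat s\,U$ for $s\in W$.

Let $f$ be the equation of $\Gamma$. For $q\in Q$, the form $q\circ a$ of degree
$2g-6$ vanishes on $\Gamma$, and we define $\gamma(q)$ by
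\[
q\circ a=f\cdot\gamma(q).
\]
Then $\gamma\neq0$, since the quadrics of $Q$ do not all contain a surface. If
$\pi(p)$ is a smooth point of $\Gamma$ and $q$ is singular at $p$, then $q\circ a$
is singular at $\pi(p)$, and so $\gamma(q)$ vanishes there. The non-zero map
$Q\otimes\OO_C\to A^{g-6}$ defined by $\gamma$ therefore vanishes on $R$, and
factors through $E$. It vanishes on $F$, because
\[
\textstyle q(s,\eta)\circ a=\hat s\cdot\sum u_i\hat v_i
=\hat s\cdot\widehat{\sum u_iv_i}=0 .
\]
We get a non-zero map of line bundles $E/F\to A^{g-6}$. It is an isomorphism,
since by Lemmas~\ref{l:wahl} and \ref{l:F}
\[
\deg(E/F)=(g-5)(2g-2)-g-(g-5)(g-2)=g(g-6).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:key}]
No non-zero quadric is singular along the non-degenerate curve $C$, so $d$ embeds
$\ker\gamma$ in $\HH^0(F)$. Hence
\[
2g-7=\tbinom{g-2}2-\tbinom{g-4}2\leq\dim\ker\gamma\leq h^0(F)
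\leq h^0(G)+(g-5)\,h^0(L)=2g-7 .
\]
Equality holds throughout. So $\gamma$ is surjective, its kernel is $\HH^0(F)$,
and the sequence of Lemma~\ref{l:F} is exact on global sections. In other words,
we have exact sequences of pairs
\begin{gather*}
0\to(\HH^0(G),G)\to(\HH^0(F),F)\to(W,L)^{\oplus(g-5)}\to0,\\
0\to(\HH^0(F),F)\to(Q,E)\to(\Sym^{g-6}U,A^{g-6})\to0 .
\end{gather*}
By (\ref{p:full}) the pair $(Q,E)$ is full, which is the first assertion.

For the second it suffices to treat $k=1$. A non-zero
$\sigma\in\HH^0(R\dual(-1))$ would give an injection $v\mapsto v\sigma$ of $V$
into $\HH^0(R\dual)=Q\dual$. If $v(p)=0$, then $v\sigma$ annihilates the fibre
$R_p$. So $\HH^0(K(-p))$, of dimension $g-1$, would inject into $(Q/R_p)\dual$, of
dimension $g-2$.
\end{proof}

\section{Lifts of quadrics and extensions}
\label{S:lift}

In this Section we deduce Theorem~\ref{t:class} from Theorem~\ref{t:key}. The
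plane model plays no further role.

\begin{para}
\label{p:lift}
A \emph{lift} is a linear map $q\mapsto\tilde q$ from $Q$ to the quadrics of
$\PP^{g+r}$, such that $\tilde q(x,0)=q(x)$. Thus
\[
\tilde q=q+\varphi_t(q)+h_t(q),
\]
with $\varphi:B\to\Hom(Q,V)$ linear and $h\in\Sym^2B\dual\otimes Q\dual$. Let $Z$
be the scheme defined by the $\tilde q$, and let $\ft$ and $\fc$ be the ideal
sheaves of $\PP^{g-1}$ and $C$ in $\PP^{g+r}$. Then $\fc=\II_Z+\ft$. We omit
twists in local computations.

Given $p\in C$, choose $q_1,\dots,q_{g-2}\in Q$ with independent differentials at
$p$, and let $J$ be the ideal $(\tilde q_1,\dots,\tilde q_{g-2})$ of the local
ring $\OO_{\PP^{g+r},p}$. Its generators, together with $t_0,\dots,t_r$, are part
of a regular system of parameters. Hence $J$ defines a smooth germ of dimension
$r+2$, which contains the germ of $Z$, and
\begin{equation}
\label{eq:J}
J\cap\ft^k=J\ft^k\subset\fc\ft^k\qquad\text{for all }k\geq1 .
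\end{equation}
We call the lift \emph{integrable} if $Z$ has dimension $r+2$ at every $p\in C$.
Equivalently, $\II_{Z,p}=J$ at every $p\in C$. In this case $Z$ is smooth along
$C$.
\end{para}

\begin{proposition}
\label{pr:lift}
Given $\varphi$, there is an $h$ such that the lift $(\varphi,h)$ is integrable if
and only if $\varphi(B)\subset\NN$. This $h$ is then unique.
\end{proposition}

\begin{proof}
Fix a lift. For a local section $b=\sum b_iq_i$ of $Q\otimes\OO_{\PP^{g+r}}$, put
$\tilde b=\sum b_i\tilde q_i$. If $\tilde b\in\ft$, then $b|_C$ is a section of
$R$. For $k\geq1$ we consider the condition
\begin{itemize}
\item[$(*_k)$] every germ of a section of $R$ is of the form $b|_C$ with
$\tilde b\in\ft^k$.
\end{itemize}
Condition $(*_1)$ always holds. Indeed, a germ of a section of $R$ is represented
on $\PP^{g-1}$ by coefficients $b_i$ with $\sum b_iq_i\in\II_C^2$, and after
changing the $b_i$ by elements of $\II_C$ this sum is zero.

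Assume $(*_k)$. Lift a basis of $R$ at $p$ to sections $e_j$ with
$\tilde e_j\in\ft^k$. Together with $q_1,\dots,q_{g-2}$ they form a basis of
$Q\otimes\OO_{\PP^{g+r},p}$. In particular
\begin{equation}
\label{eq:approx}
\II_{Z,p}\subset J+\ft^k .
\end{equation}
If $b|_C=0$, the coordinates of $b$ in this basis lie in $\fc$, so
$\tilde b\in J+\fc\ft^k$. If moreover $\tilde b\in\ft^k$, then
$\tilde b\in\fc\ft^k$ by \eqref{eq:J}. Therefore the rule $b|_C\mapsto\tilde b$,
for $\tilde b\in\ft^k$, is a well defined homomorphism of sheaves
\[
o_k:\ R\longrightarrow(\ft^k/\fc\ft^k)(2)=\Sym^kB\dual\otimes\OO_C(2-k).
\]
Clearly $(*_{k+1})$ implies $o_k=0$. Conversely, assume $o_k=0$ and let
$\tilde b\in\ft^k$. Then $\tilde b\in\fc\ft^k=\II_Z\ft^k+\ft^{k+1}$, so we can
achieve $\tilde b\in\ft^{k+1}$ by changing the coefficients of $b$ by elements of
$\ft^k$. Thus $(*_{k+1})$ holds.

If $(*_k)$ holds for all $k$, the lift is integrable by \eqref{eq:approx} and
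Krull's intersection theorem. Conversely, if it is integrable, then writing each
$\tilde q$ in terms of the generators of $J$ gives sections $b$ with $\tilde b=0$
whose restrictions generate $R$ at $p$. So \emph{the lift is integrable if and only
if $o_1,o_2,\dots$ vanish successively}. We examine them in turn.

\smallskip
\emph{Order $1$.} Taking $b$ independent of $t$, we see that $o_1$ is the
restriction of $\varphi$ to $R$. So $o_1=0$ if and only if
$\varphi(B)\subset\NN$.

\emph{Order $2$.} We have $o_2\in\Sym^2B\dual\otimes\HH^0(R\dual)$. Replacing $h$
by $h+h'$ does not affect the condition $\tilde b\in\ft^2$, and adds to $o_2$ the
restriction of $h'$ to $R$. By Theorem~\ref{t:key}, there is exactly one $h$ for
which $o_2=0$.

\emph{Order $k\geq3$.} Here $o_k$ lies in
$\Sym^kB\dual\otimes\HH^0(R\dual(2-k))$, which is zero by Theorem~\ref{t:key}.
\end{proof}

\begin{para}
\label{p:h}
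Applied to $B=\NN$ and the identity map, Proposition~\ref{pr:lift} yields a
quadratic map $\bh:\NN\to Q\dual$. The condition $\II_{Z,p}=J$ is preserved by
linear substitutions of the variables $t$. Hence, for any $B$, the integrable lifts
are exactly those appearing in \eqref{eq:Y}.

Let $\ell:B\to V\dual$ be linear. Substituting $x+\ell(t)$ for $x$ turns an
integrable lift into another one, and replaces $\varphi_t$ by
$\varphi_t+\partial_{\ell(t)}$. So, up to a projectivity fixing $\PP^{g-1}$
pointwise, $Y_\varphi$ depends only on $\bar\varphi:B\to\NN/V\dual$.
\end{para}

\begin{proof}[Proof of Theorem~\ref{t:class}]
(a) The scheme $Z=Y_\varphi$ is smooth of dimension $r+2$ along $C$. Let $Y$ be its
unique irreducible component meeting $C$, with the reduced structure. It is an
extension of $C$, and so has degree $2g-2$.

Put $\C[Z]=\C[x,t]/(\tilde q:q\in Q)$, so that $\C[Z]/(t)=\C[C]$. For general
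$x_0,x_1\in V$, the ring $\C[C]$ is free of rank $2g-2$ over $\C[x_0,x_1]$. By
Nakayama's lemma, $\C[Z]$ is generated by $2g-2$ elements as a module over the
polynomial ring $P=\C[x_0,x_1,t]$. We thus have surjections
\[
P^{\oplus(2g-2)}\longrightarrow\C[Z]\longrightarrow\C[Y].
\]
The $P$-module $\C[Y]$ has rank $\deg Y=2g-2$, so both are isomorphisms. Hence
$Z=Y$, and $t_0,\dots,t_r$ is a regular sequence in $\C[Y]$ with quotient $\C[C]$.
It follows that $\C[Y]$ is Gorenstein, with canonical module
$\C[Y](1-(r+1))=\C[Y](-r)$. The singular locus of $Y$ does not meet $\PP^{g-1}$, so
it has dimension at most $r$, and $Y$ is normal by Serre's criterion.

(b) Let $Y$ be an extension. We first check, by induction on $r$, that
$\HH^1(\II_Y(1))=0$ and that every $q\in Q$ is the restriction of a quadric
containing $Y$. Let $H$ be a general hyperplane containing $\PP^{g-1}$, and
$Y'=Y\cap H$. If $r=0$, then $Y'=C$. If $r>0$, then $Y'$ is again an extension: it
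is smooth along $C$, reduced elsewhere by Bertini's theorem, and irreducible because
each of its components meets $\PP^{g-1}$. As $\HH^1(\II_Y)=0$, both assertions follow
from the sequences
\[
0\to\II_Y(k-1)\to\II_Y(k)\to\II_{Y'/H}(k)\to0\qquad(k=1,2).
\]
So there is a lift with $Y\subset Z$, and it is integrable because $\dim Y=r+2$. By
(\ref{p:h}) we have $Z=Y_\varphi$ for some $\varphi$, and $Y=Y_\varphi$ by (a).

(c) Suppose that $\bar\varphi(\tau)=0$ for some non-zero $\tau\in B$. By
(\ref{p:h}) we may assume $\varphi_\tau=0$. The equations \eqref{eq:Y} involve $t$
only through $\varphi_t$, so $Y_\varphi$ is a cone with vertex $(0,\tau)$.
Conversely, let $Y_\varphi$ be a cone with vertex $(w,\tau)$. Then
$\tilde q(x+\lambda w,\lambda\tau)=0$ for all $q\in Q$, $[x]\in C$ and
$\lambda\in\C$. Taking the coefficient of $\lambda$ gives
$\partial_w+\varphi_\tau=0$. Hence $\bar\varphi(\tau)=0$, and $\tau\neq0$ since
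otherwise $w=0$ as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:univ}]
For a non-zero subspace $B'\subset B_0$, the section of $X$ by
$\PP(V\dual\oplus B')$ is $Y_{\iota|B'}$, which is an extension and not a cone. Let
$Y_\varphi$ be any extension other than a cone. By (\ref{p:h}) and
Theorem~\ref{t:class}\,(c) we may assume that $\varphi$ maps $B$ isomorphically onto
a subspace $B'\subset B_0$. Then $(x,t)\mapsto(x,\varphi_t)$ carries $Y_\varphi$ onto
$Y_{\iota|B'}$.

As for uniqueness, the proof of (a) shows that the $\tilde q$ are the only quadrics
containing $Y_\varphi$, so $Y_\varphi$ determines $\varphi$. A projectivity fixing
$\PP^{g-1}$ pointwise is composed of a linear change of $t$ and a substitution as in
(\ref{p:h}). It therefore does not change the image of $\bar\varphi$, and this image
determines $B'$.
\end{proof}

\section{Extensions of $K3$ surfaces}
\label{S:K3}

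\begin{proof}[Proof of Theorem~\ref{t:K3}]
The surface $S$ is an extension of $C$ and not a cone. By Corollary~\ref{c:univ} we
may regard it as the section of $X$ given by a line in $B_0$. If
$\cork(\Phi_C)\geq r+1$, any $(r+1)$-dimensional subspace of $B_0$ containing this
line gives a variety $Y\supset S$ as required. Conversely, the existence of $Y$
implies $\cork(\Phi_C)\geq r+1$ by Theorem~\ref{t:main}. It remains to prove the
formula for the corank.

Let $N_S$ be the normal bundle of $S$ in $\PP^g$, so that $N_S|_C=N$. We claim that
the restriction map $\HH^0(N_S(-1))\to\NN$ is bijective. The space
$\HH^0(N(-2))=\HH^0(E\dual)$ is the kernel of $Q\dual\to\HH^0(R\dual)$, hence zero.
So $\HH^0(N_S(-k-1))=\HH^0(N_S(-k))$ for all $k\geq2$. These spaces are therefore
zero, which gives injectivity. Next, $X$ is smooth along its linear section $S$, and
its normal sheaf $N_X$ restricts to $N_S$. Differentiating the equations of $X$ along
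a vector $(w,\tau)\in V\dual\oplus B_0$ gives a section of $N_X(-1)$ whose restriction
to $C$ is $\partial_w+\iota(\tau)$. This gives surjectivity.

Finally, the map $\HH^2(\OO_S(-1))\to\HH^2(\OO_S)^{\oplus(g+1)}$ in the cohomology of
the Euler sequence is bijective, by Serre duality. As
$\HH^1(\OO_S(-1))=\HH^1(\OO_S)=0$, the bundle $T_{\PP^g}(-1)|_S$ has $h^0=g+1$ and
$h^1=0$. Since $\HH^0(T_S(-1))=0$, the normal bundle sequence and Lemma~\ref{l:wahl}
give
\[
g+1+h^1(T_S(-1))=h^0(N_S(-1))=\dim\NN=g+\cork(\Phi_C).\qedhere
\]
\end{proof}

\end{document}
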